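\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dg}{\boldsymbol{d}}
\newcommand{\rp}{\boldsymbol{p}}
\newcommand{\cG}{\mathscr{G}_{\dg}}
\newcommand{\cC}{\mathscr{C}_{\dg}}
\newcommand{\cS}{\mathscr{S}_{\dg}}
\newcommand{\cGc}{\mathscr{G}^{\mathrm{conn}}_{\dg}}
\newcommand{\cCc}{\mathscr{C}^{\mathrm{conn}}_{\dg}}
\newcommand{\cSc}{\mathscr{S}^{\mathrm{conn}}_{\dg}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\prob}{\mathbb{P}}
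\newcommand{\convp}{\stackrel{\scriptscriptstyle\mathbb{P}}{\longrightarrow}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title[Counting connected graphs with given degrees]{A short proof of the exponential rate for\\ connected graphs with a fixed degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Donderwinkel and van der Hofstad determined, up to a factor $\e^{o(n)}$, the number of connected graphs with a given sparse degree sequence. We give a short, self-contained proof of their theorem under the same hypotheses. We count connected configurations by {\em exploring} them, and attach a time to each step of the exploration. This turns the count into an exact integral. The upper bound follows because a probability is at most one, and the lower bound follows from Chebyshev's inequality for independent random variables. The upper bound is explicit and holds for every degree sequence.
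\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec-intro}
Connected graphs with given numbers of vertices and edges were counted asymptotically by Bender, Canfield and McKay \cite{BCM}. Their formula has since been derived from the 2-core \cite{PW}, from the giant component of a larger random graph \cite{CMS}, and from breadth-first search \cite{HS}. Graphs with given degrees are usually counted through the configuration model \cite{BC,Bol}, and much is known about when such graphs are likely to be connected \cite{ARY,FH,Wor}.

When a positive proportion of the vertices have degree one, connectivity is exponentially unlikely. The exponential rate was recently found by Bell, Donderwinkel and van der Hofstad \cite{BDH}. They realise the connected graph as the giant of a larger configuration model, and then correct its degrees by switchings. Andreis and Veshaj \cite{AV} use a similar embedding for multitype graphs. In this paper we prove the main theorem of \cite{BDH} directly, without ever changing the degree sequence.

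\subsection{Model and results}
\label{sec-results}
We first fix the setting, which is that of \cite{BDH}, and then state the results.

\head{Model and assumptions.}
For each $n$, let $\dg=(d_1,\dots,d_n)$ be a sequence of positive integers with even sum $\ell_n=2m$, and let $n_k$ be the number of its entries equal to $k$. We write $\cG$ for the set of simple graphs on $[n]=\{1,\dots,n\}$ in which each vertex $v$ has degree $d_v$, and $\cGc$ for the set of connected ones.

\begin{condition}[Convergence of the degrees and their mean]
\label{cond-conv}
There is a probability distribution $\rp=(p_k)_{k\ge1}$ with mean $\mu=\sum_k kp_k<\infty$ such that $n_k/n\to p_k$ for every $k$, and $\ell_n/n\to\mu$.
\end{condition}

\begin{condition}[Linearly many leaves and surplus edges]
\label{cond-p}
The limit satisfies $p_1>0$ and $\mu>2$.
\end{condition}

\head{The number of connected graphs.}
Under Condition~\ref{cond-p}, the equation
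\begin{equation}
\label{eq-beta}
\mu=(1-\beta^2)\sum_{k\ge1}\frac{kp_k}{1-\beta^k}
\end{equation}
has exactly one solution $\beta\in(0,1)$ \cite[Remark 2.4]{BBDW}. Put
\begin{equation}
\label{eq-K}
K(\rp)=\frac{\mu}{2}\log(1-\beta^2)-\sum_{k\ge1}p_k\log(1-\beta^k).
\end{equation}
Our aim is to prove the following result, which is \cite[Theorem 1.3]{BDH}:

\begin{theorem}[Exponential rate for connected graphs with given degrees]
\label{thm-main}
If Conditions~\ref{cond-conv} and \ref{cond-p} hold, then, as $n\to\infty$,
\[
|\cGc|=\e^{-K(\rp)n+o(n)}\,|\cG|=\e^{-K(\rp)n+o(n)}\,\frac{(\ell_n-1)!!}{\prod_{v=1}^n d_v!}.
\]
\end{theorem}

We obtain the upper bound in a form that needs neither condition:

\begin{theorem}[An upper bound for every degree sequence]
\label{thm-upper}
For all positive integers $d_1,\dots,d_n$ with sum $2m$, and every $x\in(0,1)$,
\[
|\cGc|\le\frac{2^m\,m!}{\prod_{v=1}^n d_v!}\cdot\frac{\prod_{v=2}^n(1-x^{d_v})}{(1-x^2)^m}.
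\]
\end{theorem}

\begin{remark}[A variational formula for the rate]
Comparing the two theorems shows that $K(\rp)$ is the maximum over $x\in(0,1)$ of $\frac{\mu}{2}\log(1-x^2)-\sum_k p_k\log(1-x^k)$.
\end{remark}

\subsection{Overview of the proof}
\label{sec-overview}
We reveal a connected configuration one edge at a time. Each step either {\em discovers} a new vertex or {\em closes} a cycle. Once the order of these events is fixed, the number of configurations is an explicit product (Lemma~\ref{lem-explore}). The task is to sum this product over all orders.

\head{From orders to times.}
We give the $m$ steps increasing times in $(0,T)$, and weight a step at time $t$ by $\e^{-2t}$. Every order receives the same total weight $(1-\e^{-2T})^m/(2^m m!)$, so the sum becomes an integral over the times (Lemma~\ref{lem-integral}). Let $A(t)$ be the number of unpaired half-edges at discovered vertices at time $t$. The integrand then describes a simple process: vertex $v$ is discovered at an exponential time of rate $d_v$, and cycles are closed at rate about $A(t)$.

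\head{The two bounds.}
All vertices must be discovered by time $T$. With $x=\e^{-T}$, this has probability $\prod_{v\ge2}(1-x^{d_v})$. Bounding the rest of the integral by $1$ gives Theorem~\ref{thm-upper}.

For the lower bound we take $x=\beta$ and sample all the times independently. Then $A(t)/n$ follows an explicit curve $\alpha(t)$, and \eqref{eq-beta} says exactly that $\alpha(T)=0$. To keep $A$ away from zero, we discover $\veps n$ vertices of degree at least three first, and $\veps n$ leaves last. The same margin makes simplicity free, since only $o(n)$ choices at any step would create a loop or a multiple edge.

\subsection{Discussion and open problems}
\label{sec-discussion}
We describe what the argument owes to earlier work, and what it leaves open.

\head{Relation to earlier work.}
The proof in \cite{BDH}, which is the only earlier one we know, uses the law of large numbers for the degrees in the giant, the limiting probability of simplicity under a second moment condition, a switching argument, truncations of the degrees, and the continuity of $K$. None of these is needed here.

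The closest precedent for our method is the identity of van der Hofstad and Spencer \cite[Theorem 1.1]{HS}. It counts connected graphs with a given number of edges through independent, truncated geometric discovery times, whose parameter is tuned afterwards. Lemma~\ref{lem-integral} is a counterpart for prescribed degrees. The exploration is the standard one of Molloy and Reed \cite{MR}, and the idea of studying it with exponential clocks and empirical distribution functions is due to Janson and Luczak \cite{JL}. The quantities $\beta$ and $K(\rp)$ come from Bhamidi, Budhiraja, Dupuis and Wu \cite{BBDW}, who found them by solving a variational problem for the large deviations of the exploration. Pairing troublesome half-edges with leaves is a device from \cite[Proposition 2.1]{BDH}.

\head{Local structure and finer asymptotics.}
The paper \cite{BDH} also treats rare events and the local limit of a uniform element of $\cGc$. We do not reprove those results. It remains open to identify the factor $\e^{o(n)}$ in Theorem~\ref{thm-main}. For configurations, Lemma~\ref{lem-integral} is exact and may be a useful starting point.

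\head{Organisation of this paper.}
Section~\ref{sec-config} sets up the configuration model and its exploration, and Section~\ref{sec-integral} derives the integral formula. The upper bound is proved in Section~\ref{sec-upper}. Section~\ref{sec-lower} proves the lower bound and deduces Theorem~\ref{thm-main}.

\section{The configuration model}
\label{sec-config}
Give each vertex $v$ a set of $d_v$ half-edges, and fix a total order on all $2m$ half-edges. A {\em configuration} is a perfect matching of the half-edges, which we view as a multigraph on $[n]$. Let $\cC$ be the set of configurations and $\cS$ the set of those without loops or multiple edges. Let $\cCc$ and $\cSc$ be the corresponding sets of connected configurations. Each simple graph arises from $\prod_v d_v!$ configurations, so
\begin{equation}
\label{eq-graphs}
|\cG|=\frac{|\cS|}{\prod_v d_v!},\qquad |\cGc|=\frac{|\cSc|}{\prod_v d_v!},\qquad\text{and}\qquad
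\frac{2^m m!}{2m}\le|\cC|=(2m-1)!!\le 2^m m!.
\end{equation}

\head{Avoiding loops and multiple edges.}
Let $\Delta=\max_v d_v$, and let $b$ be the largest total degree of a set of at most $\Delta$ vertices (this is $D^*$ in \cite{ARY}). Suppose that we build a configuration pair by pair, and are about to pair a half-edge $y$ at vertex $u$. Call a half-edge {\em forbidden} if it lies at $u$ or at a current neighbour of $u$. Since $u$ has fewer than $\Delta$ current neighbours, at most $b$ half-edges are forbidden, including $y$ itself. Pairing $y$ with a half-edge that is not forbidden creates no loop or multiple edge.

Under Condition~\ref{cond-conv}, Scheff\'e's lemma gives $\sum_k k|n_k/n-p_k|\to0$, and hence
\begin{equation}
\label{eq-average}
\frac1n\sum_{v=1}^n f(d_v)\to\sum_{k\ge1}p_kf(k)\qquad\text{whenever }f(k)=O(k).
\end{equation}
For any $M$, a set $W$ of vertices has total degree at most $M|W|+\sum_v d_v\indic{d_v>M}$. Letting $n\to\infty$ and then $M\to\infty$, we see that any $o(n)$ vertices have total degree $o(n)$. Applying this twice gives
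\begin{equation}
\label{eq-b}
\Delta=o(n)\qquad\text{and}\qquad b=o(n).
\end{equation}
The next lemma is known \cite{BDH,BR}, and we include a short proof.

\begin{lemma}[Simplicity has subexponential cost]
\label{lem-simple}
Under Conditions~\ref{cond-conv} and \ref{cond-p}, $|\cS|=\e^{o(n)}2^m m!$.
\end{lemma}

\begin{proof}
The upper bound is in \eqref{eq-graphs}. For large $n$ we can set aside $b$ leaves, by \eqref{eq-b} and $p_1>0$. Among the other $2m-b$ half-edges, we pair the smallest unpaired one with an unpaired one that is not forbidden, and do this $m-b$ times. After $j$ pairings there are at least $2m-b-2j-b$ choices. Finally, we match the $b$ remaining half-edges to the leaves that were set aside. The result is simple, and different choices give different configurations. Thus
\[
|\cS|\ge 2^{m-b}(m-b)!\,b!=2^{-b}\binom{m}{b}^{-1}2^m m!=\e^{o(n)}2^m m!.\qedhere
\]
\end{proof}

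\head{Schedules.}
From now on we assume that $r=m-n+1\ge0$, as otherwise no configuration is connected. For $U\subseteq[n]$, a {\em $U$-schedule} is a word $w=w_1\cdots w_L$ of length $L=|U|+r$ that contains each vertex of $U$ once and an extra letter $\circ$ exactly $r$ times. Put $d_\circ=0$. Given an integer $a\ge1$, the {\em heights} of $w$ started from $a$ are
\[
A_j=a+\sum_{i\le j}(d_{w_i}-2),\qquad 0\le j\le L.
\]
The final height $A_L$ does not depend on $w$. We call $w$ {\em positive} if $A_0,\dots,A_{L-1}\ge1$. Writing $(\cdot)_+$ for the positive part, we define, for $c\ge1$,
\begin{equation}
\label{eq-Z}
Z(U,a,c)=\sum_{w\text{ positive}}\ \prod_{v\in U}d_v\prod_{j\colon w_j=\circ}(A_{j-1}-c)_+ .
\end{equation}
The main case is $U=V:=\{2,\dots,n\}$ and $a=d_1$, where $L=m$ and $A_L=0$.

\begin{lemma}[Counting by exploration]
\label{lem-explore}
We have $|\cCc|=Z(V,d_1,1)$ and $|\cSc|\ge Z(V,d_1,b)$.
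\end{lemma}

\begin{proof}
Explore a connected configuration as follows. At the start, only vertex $1$ is discovered. A half-edge is {\em active} if its vertex is discovered and its pair has not been revealed. In each step, reveal the partner of the smallest active half-edge. If the partner lies at an undiscovered vertex $v$, then declare $v$ discovered and write down $v$. Otherwise the partner is active, and we write down $\circ$. After $j$ steps there are $A_j$ active half-edges. By connectivity, there is an active half-edge until all $m$ pairs have been revealed, so the word written down is a positive $V$-schedule.

Conversely, fix a positive $V$-schedule $w$, and build the configurations that produce $w$ step by step. Step $j$ can be performed in $d_v$ ways if $w_j=v$, and in $A_{j-1}-1$ ways if $w_j=\circ$. Every outcome is connected, and the exploration recovers the choices from it. This proves the equality. A step that discovers a vertex creates no loop or multiple edge, and a step with $w_j=\circ$ has at least $(A_{j-1}-b)_+$ choices that are not forbidden. This proves the inequality.
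\end{proof}

\section{Proof: Turning the sum into an integral}
\label{sec-integral}
Fix $U$, $a$ and $T>0$. Let $\Omega$ be the set of pairs $(\tau,s)$ with $\tau=(\tau_v)_{v\in U}\in(0,T)^U$ and $0<s_1<\dots<s_r<T$, such that these $L$ times are distinct. Reading the times in increasing order, with the letter $v$ for $\tau_v$ and $\circ$ for each $s_i$, gives a $U$-schedule. Let $\Omega_+$ be the part of $\Omega$ where this schedule is positive. The function
\begin{equation}
\label{eq-A}
A(t)=a+\sum_{v\in U}(d_v-2)\indic{\tau_v<t}-2\sum_{i=1}^r\indic{s_i<t},\qquad t\in[0,T],
\end{equation}
runs through the heights $A_0,\dots,A_L$, and $A(s_i)$ is the height just before the $i$th letter $\circ$.

\begin{lemma}[Integral formula]
\label{lem-integral}
For every $T>0$,
\begin{equation}
\label{eq-integral}
Z(U,a,c)=\frac{2^L L!\,\e^{TA_L}}{(1-\e^{-2T})^L}\int_{\Omega_+}\prod_{v\in U}d_v\e^{-d_v\tau_v}\prod_{i=1}^r\big(A(s_i)-c\big)_+\ \e^{-\int_0^T A(t)\dif t}\dif s\dif\tau .
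\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq-A} gives $\int_0^T A(t)\dif t=TA_L-\sum_{v\in U}(d_v-2)\tau_v+2\sum_i s_i$. Hence the exponentials in \eqref{eq-integral}, including $\e^{TA_L}$, multiply to $\e^{-2(t_1+\dots+t_L)}$, where $t_1<\dots<t_L$ are the times in increasing order. On the part of $\Omega_+$ that gives the schedule $w$, the other factors of the integrand form the term of $w$ in \eqref{eq-Z}. Up to a permutation of the coordinates, this part is the simplex $\{0<t_1<\dots<t_L<T\}$, and
\[
\int_{0<t_1<\dots<t_L<T}\e^{-2(t_1+\dots+t_L)}\dif t_1\cdots\dif t_L=\frac{(1-\e^{-2T})^L}{2^L L!}.
\]
Summing over $w$ proves the formula.
\end{proof}

\section{Proof: The upper bound}
\label{sec-upper}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Apply \eqref{eq-integral} to $Z(V,d_1,1)$ with $\e^{-T}=x$, so that $L=m$ and $A_L=0$. Fix $\tau$, put $s_0=0$, and define
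\[
g_i(t)=\Big(d_1+\sum_{v\in V}(d_v-2)\indic{\tau_v<t}-2(i-1)\Big)_+,\qquad 1\le i\le r.
\]
These functions do not depend on $s$. On $\Omega_+$ we have $A\ge0$ everywhere, and $A=g_i$ on $(s_{i-1},s_i]$. Therefore
\[
\prod_{i=1}^r\big(A(s_i)-1\big)_+\ \e^{-\int_0^T A(t)\dif t}\le\prod_{i=1}^r g_i(s_i)\,\e^{-\int_{s_{i-1}}^{s_i}g_i(t)\dif t}.
\]
The integral of the $i$th factor on the right over $s_i\in(s_{i-1},T)$ equals $1-\exp(-\int_{s_{i-1}}^T g_i)\le1$. Integrating out $s_r,s_{r-1},\dots,s_1$ in turn thus gives at most $1$. Since $\int_0^T d_v\e^{-d_vt}\dif t=1-x^{d_v}$, Lemma~\ref{lem-explore} yields
\[
|\cSc|\le|\cCc|=Z(V,d_1,1)\le\frac{2^m m!}{(1-x^2)^m}\prod_{v\in V}(1-x^{d_v}).
\]
It remains to divide by $\prod_v d_v!$.
\end{proof}

\section{Proof: The lower bound}
\label{sec-lower}
In this section we assume Conditions~\ref{cond-conv} and \ref{cond-p}, and take $T=-\log\beta$. By \eqref{eq-K} and \eqref{eq-average},
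\begin{equation}
\label{eq-rate}
\frac{\prod_{v\in V}(1-\beta^{d_v})}{(1-\beta^2)^m}=\e^{-K(\rp)n+o(n)}.
\end{equation}
The following proposition therefore matches the upper bound:

\begin{proposition}[Many configurations are simple and connected]
\label{prop-lower}
As $n\to\infty$,
\[
|\cSc|\ge\e^{-K(\rp)n+o(n)}\,2^m m!.
\]
\end{proposition}

We first introduce the curve that $A(t)/n$ will follow. Put $\rho=\mu/2-1>0$, so that $r/n\to\rho$. For $t\in[0,T]$, define
\[
F_k(t)=\frac{1-\e^{-kt}}{1-\beta^k}\qquad\text{and}\qquad
\alpha(t)=\sum_{k\ge1}kp_k\,\frac{\e^{-2t}-\e^{-kt}}{1-\beta^k}.
\]
Each $F_k$ is a distribution function on $[0,T]$, and the series converges uniformly since $\mu<\infty$.

\begin{lemma}[The limiting curve]
\label{lem-alpha}
The function $\alpha/\rho$ is a probability density on $[0,T]$, and
\begin{equation}
\label{eq-alpha}
\alpha(t)=\sum_{k\ge1}(k-2)p_kF_k(t)-2\int_0^t\alpha(u)\dif u .
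\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq-alpha} holds term by term, because
\[
k(\e^{-2t}-\e^{-kt})+2k\int_0^t(\e^{-2u}-\e^{-ku})\dif u=(k-2)(1-\e^{-kt}).
\]
Clearly $\alpha(0)=0$, while $\alpha(T)=\mu-(1-\beta^2)\sum_k kp_k/(1-\beta^k)=0$ by \eqref{eq-beta}. As a function of $y=\e^{-t}\in[\beta,1]$, the quantity $\e^t\alpha(t)=\sum_k kp_k(y-y^{k-1})/(1-\beta^k)$ is concave and vanishes at both endpoints. Hence $\alpha\ge0$. Finally, \eqref{eq-alpha} at $t=T$ gives $\int_0^T\alpha(u)\dif u=\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lower}]
Since $\mu>2$, we can fix $\kappa\ge3$ with $p_\kappa>0$. Fix also $0<\veps<\min(p_1,p_\kappa)$, let $h=\lceil\veps n\rceil$, and let $n$ be large.

\head{Fixing the first and last steps.}
Choose a set $V_+\subseteq V$ of $h$ vertices of degree $\kappa$, and a set $V_-\subseteq V$ of $h$ leaves. Let $U=V\setminus(V_+\cup V_-)$ and $a=d_1+(\kappa-2)h$. Then $U$-schedules started from $a$ have length $L=m-2h$ and final height $A_L=h$. Take a positive one, and put the vertices of $V_+$ before it and those of $V_-$ after it, each in any order. The result is a positive $V$-schedule started from $d_1$, and its term in \eqref{eq-Z} is $\kappa^h\ge1$ times the original term. By Lemma~\ref{lem-explore},
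\begin{equation}
\label{eq-ends}
|\cSc|\ge(h!)^2\,Z(U,a,b).
\end{equation}

\head{Sampling the times.}
Let $\tau_v$ have distribution function $F_{d_v}$ for $v\in U$, and let $s_1<\dots<s_r$ be the order statistics of $r$ samples from the density $\alpha/\rho$, with all $L$ samples independent. The density of $(\tau,s)$ on $\Omega$ is
\[
\varphi(\tau,s)=r!\prod_{v\in U}\frac{d_v\e^{-d_v\tau_v}}{1-\beta^{d_v}}\prod_{i=1}^r\frac{\alpha(s_i)}{\rho}.
\]
By \eqref{eq-A},
\[
\mathbb{E}[A(t)]=a+\sum_{v\in U}(d_v-2)F_{d_v}(t)-\frac{2r}{\rho}\int_0^t\alpha(u)\dif u .
\]
So \eqref{eq-average} and \eqref{eq-alpha} give $\mathbb{E}[A(t)]/n\to\alpha(t)+\veps\gamma(t)$, where
\[
\gamma(t)=(\kappa-2)\big(1-F_\kappa(t)\big)+F_1(t).
\]
The function $\gamma$ is continuous and satisfies $0<\gamma<\kappa$ on all of $[0,T]$.

Now $A(t)-a$ is the difference of the two nondecreasing processes
\[
\sum_{v\in U}d_v\indic{\tau_v<t}\qquad\text{and}\qquad 2\sum_{v\in U}\indic{\tau_v<t}+2\sum_{i=1}^r\indic{s_i<t}.
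\]
For fixed $t$, each is a sum of independent variables. Their variances are at most $2m\Delta$ and $4m$, and so are $o(n^2)$ by \eqref{eq-b}. Their means, divided by $n$, converge to continuous functions of $t$ by \eqref{eq-average}. Chebyshev's inequality on a finite grid of times, together with monotonicity between the grid points, gives
\[
\sup_{t\in[0,T]}\big|A(t)/n-\alpha(t)-\veps\gamma(t)\big|\convp0 .
\]
Since $b=o(n)$, it follows that $\prob(E)\to1$ for the event
\[
E=\big\{\,n\alpha(t)+b\le A(t)\le n\alpha(t)+\kappa\veps n\ \text{ for all }t\in[0,T]\,\big\}.
\]

\head{Restricting the integral.}
On $E$ we have $A\ge b\ge1$, so $E\subseteq\Omega_+$. Moreover, $A(s_i)-b\ge n\alpha(s_i)$ for all $i$, and $\int_0^T A(t)\dif t\le\rho n+\kappa T\veps n$. On $E$, the integrand in \eqref{eq-integral} with $c=b$ is therefore at least
\[
\varphi(\tau,s)\cdot\frac{(\rho n)^r\e^{-\rho n}}{r!}\cdot\e^{-\kappa T\veps n}\prod_{v\in U}(1-\beta^{d_v}).
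\]
The first factor integrates over $E$ to $\prob(E)=1-o(1)$. The second is $\e^{o(n)}$ by Stirling's formula, since $r/n\to\rho$. As $\e^{TA_L}\ge1$ and $U\subseteq V$, we obtain from \eqref{eq-ends} and \eqref{eq-integral} that
\[
|\cSc|\ge\e^{-\kappa T\veps n+o(n)}\,(h!)^2\,\frac{2^L L!}{(1-\beta^2)^L}\prod_{v\in V}(1-\beta^{d_v}).
\]
Here $L=m-2h$, $L!\ge m!/m^{2h}$ and $h!\ge(h/\e)^h$. With \eqref{eq-rate}, this gives
\[
\liminf_{n\to\infty}\frac1n\log\frac{|\cSc|}{2^m m!}\ge-K(\rp)-\kappa T\veps+2\veps\log\frac{(1-\beta^2)\veps}{\e\mu}.
\]
Letting $\veps\searrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-upper} with $x=\beta$, together with \eqref{eq-rate}, bounds $|\cGc|$ from above. Proposition~\ref{prop-lower}, together with \eqref{eq-graphs}, bounds it from below. The two bounds give
\[
|\cGc|=\e^{-K(\rp)n+o(n)}\frac{2^m m!}{\prod_v d_v!}.
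\]
By \eqref{eq-graphs} and Lemma~\ref{lem-simple}, both $|\cG|$ and $(\ell_n-1)!!/\prod_v d_v!$ equal $\e^{o(n)}2^m m!/\prod_v d_v!$.
\end{proof}

\end{document}
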